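\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Triadic Consensus Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Proof of Accuracy, Speed and Equilibrium}
\institute{}
\maketitle

\begin{abstract}
Triadic Consensus is a voting rule of Goel and Lee in which a crowd chooses among its own proposals through votes in random groups of three. For participants on a line, they proved that the rule finds a $(1-\epsilon/\sqrt n)$ approximation of the Condorcet winner with high probability, that it needs an expected $O(\frac{1}{\epsilon^2}\log^2\frac{n}{\epsilon^2})$ comparisons per voter, and that it has a quasi-truthful Nash equilibrium when utilities are concave. We give a short, self-contained proof of all three statements. The running time follows from one inequality for an explicit weight function. The equilibrium follows from the fact that the final winner can be described as the point of a random interval nearest to the winner of the current round. The proof also removes a logarithm from the running time, as Goel and Lee conjectured, and shows that one of their two tie-breaking mechanisms does not need concavity.
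\end{abstract}

\section{Introduction}

When every member of a large group submits a proposal, nobody can read all the submissions. A voting rule for such a group must find a good proposal while showing each voter only a few. It should also give voters no reason to distort the result.

Goel and Lee \cite{GL12} designed Triadic Consensus for this purpose. Each of the $n$ participants places $k$ balls in an urn. In every round three balls are drawn, each of the three owners votes for one of the other two, and the winner takes all three balls. The last participant to own any balls is elected. The main theorem of \cite{GL12} says that on a line this rule elects someone close to the median, does so quickly, and does so in equilibrium.

In this paper we prove that theorem by a shorter route. Beyond elementary facts about bounded martingales, the only result we import is Hoeffding's inequality.

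\subsection{Related Work and Our Contributions}

\subsubsection{Earlier analyses of the rule}
The proof in \cite{GL12} cuts the line at a point and colors the balls on the two sides differently. It then quotes the absorption probability and expected absorption time of the resulting two-color urn from Lee and Bruck \cite{LB12}. Halving the set of candidates repeatedly gives $O(kn\log^2 kn)$ comparisons, and $O(kn\log kn)$ is conjectured. The equilibrium takes most of the work. It is proved by induction on the number of balls, using a coupling of two whole elections, a sign analysis of differences of binomial probabilities, an inequality for ratios of increments of concave functions, and a three-case argument that relocates balls.

A later paper of Goel and Lee \cite{GL16} treats median graphs. It obtains $O(n\log^2 n)$ rounds by a union bound over cuts, and proves an equilibrium result for a different game, in which each triad bargains by majority rule. We keep the coloring and the equilibrium strategies of \cite{GL12}, and the union bound of \cite{GL16}.

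\subsubsection{Two-color urns}
With its idle steps deleted, the two-color urn is the Mabinogion urn \cite{W91,FH08}. Its binomial absorption probabilities are known; see \cite{LB12} or Cruise and Ganesh \cite[Theorem 1]{CG13}. We include the standard martingale verification, which takes a few lines, and claim no novelty for it.

\subsubsection{Consensus times}
Doerr et al.\ \cite{DGMSS11} showed that a synchronous median rule converges in $O(\log n)$ parallel rounds. For asynchronous majority-type dynamics with two opinions, $O(n\log n)$ updates suffice. Berenbrink et al.\ \cite{BCGHKR22} prove this with high probability for 3-Majority. Cruise and Ganesh \cite{CG13} and Mossel \cite{M26} prove it in expectation for broad families of rules, by estimating the number of visits to each state. The conjectured order is therefore the natural one, although we know of no earlier proof of it for Triadic Consensus. An election lasts as long as its slowest cut, so a bound on the expected time of one cut does not suffice.

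\subsubsection{Our contributions}
Theorems \ref{thm:time}, \ref{thm:winner} and \ref{thm:nash}, with Corollary \ref{cor:approx}, contain the main theorem of \cite{GL12}. Two observations account for the simplification.
\begin{enumerate}
\item \emph{One weight function bounds the running time.} In an urn of $N$ balls, give weight $r^{-2}(N-r)^{-2}$ to the state with $r$ red balls. One round shrinks these weights by a factor $1-\frac{3}{4N}$. This yields the conjectured $O(kn\log kn)$ bound with no phases and no formula for hitting times.
\item \emph{One random interval describes every outcome of a vote.} Whoever wins the current triad, the final winner is the point of this interval nearest to that participant. If the triad is discarded, the final winner still lies in the interval. Each incentive constraint then takes a few lines.
\end{enumerate}
The tools around these observations are standard: a positive test vector bounds the powers of a nonnegative matrix \cite{S81}, and a supermartingale reduces arbitrary deviations to deviations in a single round.

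\subsubsection{Outline of the paper}
Sect.~\ref{sec:model} defines the rule and the strategies. Sect.~\ref{sec:approx} treats speed and accuracy, and Sect.~\ref{sec:nash} treats the equilibrium. Sect.~\ref{sec:future} lists two questions.

\section{The Voting Rule and Quasi-truthfulness}\label{sec:model}

\subsection{Triadic Consensus}

An \emph{urn} is a finite collection of balls, each labeled by a participant. The election starts with $k$ balls for each of $n\ge2$ participants. While at least two labels are present, the following \emph{round} is played.
\begin{enumerate}
\item Three balls are drawn independently and uniformly, with replacement.
\item If a label is drawn at least twice, it wins without a vote. Otherwise the three participants form a \emph{triad} and hold a \emph{ballot}: each votes for one of the other two, and anyone with two votes wins. A ballot costs three comparisons.
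\item If there is a winner, all the drawn balls receive the winner's label.
\end{enumerate}
A ballot in which everyone gets one vote is a \emph{tie}. Under the \emph{Remove} mechanism, a tie causes the three balls to be discarded. Under \emph{RepeatThenRemove}, a second ballot is held in the same round, and the balls are discarded only if it is also a tie. The last remaining label is elected. If the urn becomes empty, a uniformly random member of the last triad is elected.

\subsection{Preferences and Quasi-truthful Strategies}\label{sec:strategies}

We identify the participants, and their proposals, with distinct points of $\mathbb R$. Preferences are \emph{single-peaked}: of two proposals on the same side of her, a participant prefers the nearer. In a truthful triad $x<y<z$, both $x$ and $z$ therefore vote for $y$. Voting is \emph{quasi-truthful} if every ballot has the same result as a truthful one. In that case every round is won by the median of the three labels drawn, whether or not they are distinct.

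The median participant is the Condorcet winner, and as in \cite{GL12} we measure accuracy by rank. Precisely, the $w$-th participant from the left is an \emph{$\alpha$ approximation} of the Condorcet winner if
\[
\min(w,\,n+1-w)\ \ge\ \alpha n/2 .
\]
Such a participant gets at least $\alpha n/2$ votes against any rival. For $\alpha=1-\epsilon/\sqrt n$, the condition says that $|w-\frac{n+1}{2}|\le\frac{\epsilon\sqrt n+1}{2}$.

For strategic questions, participant $x$ receives utility $u_x(t)=f_x(|t-x|)$ when $t$ is elected, where $f_x:[0,\infty)\to\mathbb R$ is nonincreasing. Her utility is \emph{concave} if $f_x$ is concave, and then $u_x$ is concave on $\mathbb R$. Let $V_x(A)$ be her expected utility when the election continues truthfully from the urn $A$. She \emph{weakly prefers} one outcome of a round to another if, with truthful voting afterwards, it gives her at least as much expected utility.

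The strategies of Goel and Lee are as follows. In a triad $x<y<z$, the outer members $x$ and $z$ always vote for $y$. The vote of $y$ depends on the mechanism.
\begin{description}
\item[Remove.] She votes for an outer member who weakly prefers a win for $y$ to the removal of the three balls. For concave utilities, Lemma \ref{lem:prefer} shows that there is one.
\item[RepeatThenRemove.] She votes for either outer member on the first ballot, and for the other one if there is a second ballot.
\end{description}
Both profiles are quasi-truthful, since $y$ receives two votes.

\section{Triadic Consensus elects a near-median participant with $O(kn\log kn)$ comparisons}\label{sec:approx}

Throughout this section, preferences are single-peaked and voting is quasi-truthful. We allow any initial urn of $N$ balls, with labels $a_1\le\dots\le a_N$. Let $T$ be the number of rounds and $W$ the elected label. The urn stays fixed after time $T$.

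\subsection{Reduction to two colors}

The \emph{cut} at $c\in\mathbb R$ colors a ball red if its current label is at most $c$, and blue otherwise.

\begin{lemma}\label{lem:cut}
For any cut, the number of red balls is a Markov chain. From $r$, it moves to $r+1$ and to $r-1$ with respective probabilities
\[
p_r=\frac{3r^2(N-r)}{N^3},\qquad q_r=\frac{3r(N-r)^2}{N^3},
\]
and otherwise it stays at $r$.
\end{lemma}
\begin{proof}
The median of three draws has their majority color. So the count rises by one if exactly two draws are red, falls by one if exactly two are blue, and is otherwise unchanged.\qed
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:time}
For every integer $t\ge0$,
\[
\prob[T>t]\le N^2\Big(1-\frac{3}{4N}\Big)^t .
\]
The expected number of comparisons is at most $8N\ln N+4N+3$.
\end{theorem}
\begin{proof}
Place one cut at each distinct initial label other than the largest. For $0<r<N$, let $m_t(r)$ be the expected number of these cuts that have $r$ red balls after $t$ rounds. The cuts start with different counts, so $m_0(r)\le1$. While two labels survive, some cut has both colors, so $\prob[T>t]\le\sum_r m_t(r)$. By Lemma \ref{lem:cut},
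\begin{equation}\label{eq:forward}
m_{t+1}(r)=(1-p_r-q_r)\,m_t(r)+p_{r-1}\,m_t(r-1)+q_{r+1}\,m_t(r+1),
\end{equation}
where terms coming from the absorbing states $0$ and $N$ are omitted.

Write $b=N-r$ and let $\mu(r)=1/(rb)^2$. Then $p_r\mu(r)=3/(N^3b)$ and $q_r\mu(r)=3/(N^3r)$. With $\mu$ in place of $m_t$, the right side of (\ref{eq:forward}) is therefore at most
\begin{align*}
\mu(r)-\frac{3}{N^3}\Big(\frac1r-\frac1{r+1}+\frac1b-\frac1{b+1}\Big)
&\le\mu(r)-\frac{3}{2N^3}\Big(\frac1{r^2}+\frac1{b^2}\Big)\\
&\le\Big(1-\frac{3}{4N}\Big)\mu(r),
\end{align*}
where the last step uses $r^2+b^2\ge N^2/2$. The coefficients in (\ref{eq:forward}) are nonnegative, and $m_0\le\frac{N^4}{16}\mu$ because $rb\le N^2/4$. By induction,
\[
m_t(r)\le\frac{N^4}{16}\Big(1-\frac{3}{4N}\Big)^t\mu(r).
\]
Since $N^2\mu(r)=(\frac1r+\frac1b)^2\le\frac2{r^2}+\frac2{b^2}$, we have $\sum_r\mu(r)\le8/N^2$, and the tail bound follows.

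In $\E[T]=\sum_{t\ge0}\prob[T>t]$, bound the first $\lceil\frac83N\ln N\rceil$ terms by $1$. By the tail bound, the remaining terms sum to at most $4N/3$. Each round costs at most three comparisons.\qed
\end{proof}

\begin{theorem}\label{thm:winner}
The elected label $W$ has the distribution of $a_{1+B}$, where $B$ is the number of heads in $N-1$ fair coin tosses. In particular, for $k=1$, the $i$-th participant from the left is elected with probability $2^{1-n}\binom{n-1}{i-1}$.
\end{theorem}
\begin{proof}
Let $h(r)=\prob[B<r]$, so that $h(0)=0$ and $h(N)=1$. For $0<r<N$, the identity $r\binom{N-1}{r}=(N-r)\binom{N-1}{r-1}$ gives
\[
p_r\big(h(r+1)-h(r)\big)=q_r\big(h(r)-h(r-1)\big).
\]
Hence, if $R_t$ is the red count of the cut at $c$, then $h(R_t)$ is a bounded martingale. As $T$ is almost surely finite,
\[
\prob[W\le c]=\E[h(R_T)]=h(R_0)=\prob[1+B\le R_0]=\prob[a_{1+B}\le c]
\]
for every $c$.\qed
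\end{proof}

Hoeffding's inequality \cite{H63} states that a sum of at most $m$ independent $\{0,1\}$-valued variables exceeds its mean by $\lambda>0$ or more with probability at most $e^{-2\lambda^2/m}$. The same bound holds for falling short of the mean.

\begin{corollary}\label{cor:approx}
Let $\epsilon>0$, $0<\delta<1$ and $k=\lceil\frac{2}{\epsilon^2}\ln\frac2\delta\rceil$. With probability at least $1-\delta$, Triadic Consensus elects a $(1-\epsilon/\sqrt n)$ approximation of the Condorcet winner. The expected number of comparisons, averaged over the voters, is $O(k\log kn)$. For fixed $\delta$ and $\epsilon\le1$, this is $O(\frac1{\epsilon^2}\log\frac n{\epsilon^2})$.
\end{corollary}
\begin{proof}
Here $N=kn$, and ball $1+B$ belongs to the participant of rank $w=\lceil(1+B)/k\rceil$. Thus $kw\ge1+B$ and $k(n+1-w)\ge N-B$. The variables $1+B$ and $N-B$ have the same distribution, with mean above $N/2$. Each is less than $k(n-\epsilon\sqrt n)/2$ with probability at most $e^{-k\epsilon^2/2}\le\delta/2$. The number of comparisons comes from Theorem \ref{thm:time}.\qed
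\end{proof}

\begin{remark}
Goel and Lee also mention a cost independent of $n$ for a $1-\epsilon$ approximation, which requires fewer balls than participants. To obtain it, label $N=\lceil\frac4{\epsilon^2}\ln\frac2\delta\rceil$ balls by independent uniformly random participants. Let $R$ count the balls whose participant has rank below $(1-\epsilon)n/2$. By Theorem \ref{thm:winner}, such a participant is elected with probability $\prob[R+(N-1-B)\ge N]$, with $B$ independent of $R$. This sum of $2N-1$ indicators has mean at most $N-\epsilon N/2$, so the probability is at most $e^{-\epsilon^2N/4}\le\delta/2$. The other end of the line is symmetric, and Theorem \ref{thm:time} bounds the cost by $O(N\log N)$.
\end{remark}

\section{The quasi-truthful strategies are Nash equilibria}\label{sec:nash}

\begin{theorem}\label{thm:nash}
Start from any urn. If all utilities are concave, the Remove strategies of Sect.~\ref{sec:strategies} form a quasi-truthful Nash equilibrium under Remove. The RepeatThenRemove strategies form a quasi-truthful Nash equilibrium under RepeatThenRemove, whether or not utilities are concave.
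\end{theorem}
\begin{proof}
Let one participant $v$ use an arbitrary strategy, possibly randomized and dependent on the history, while the others comply. We first show that $v$ weakly prefers a win for the median to every outcome she can bring about in a round.

She has no influence unless she is an outer member of a triad $x<y<z$, since otherwise there is no vote or both outer members vote for $y$. By symmetry let $v=x$. If she votes for $y$, then $y$ wins. If she votes for $z$, there are two cases.
\begin{enumerate}
\item If $y$ votes for $z$, then $z$ wins. By Lemma \ref{lem:prefer}(a) below, this is no gain for $x$.
\item If $y$ votes for $x$, the ballot is a tie. Under Remove this is no gain for $x$, by the way $y$ chose her vote. Under RepeatThenRemove, $y$ votes for $x$ on at most one ballot, so the round still ends in a win for $y$ or $z$.
\end{enumerate}

Let $M_t$ be the value of $V_v$ at the urn after $t$ rounds, or the utility $v$ received if the election has ended. For any urn $A$, the value $V_v(A)$ is the average, over the three draws, of the value of $V_v$ after the median wins. By what we have just shown, $M_t$ is therefore a bounded supermartingale.

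The election ends almost surely, whatever the votes. Indeed, drawing a fixed ball twice together with each other ball in turn ends it without a ballot. From any urn of at most $N$ balls, this takes at most $N$ rounds and has probability at least $N^{-3N}$. So the expected utility of $v$ is $\lim_t\E[M_t]\le M_0$, and $M_0$ is what she obtains by complying.\qed
\end{proof}

\subsection{Supporting Lemmas}

Fix a triad $x<y<z$ drawn from an urn of $N$ balls, and let voting be truthful in all later rounds. For $v\in\{x,y,z\}$, write $W_v$ for the label finally elected if $v$ wins this round. Write $W_\emptyset$ for the label elected if the three balls are removed. Expected utilities depend only on the separate distributions of these four variables, so we may couple them as we like.

\begin{lemma}\label{lem:interval}
The four variables can be coupled with a random closed interval $I\subseteq\mathbb R$ so that $W_\emptyset\in I$ and, for each $v\in\{x,y,z\}$, $W_v$ is the point of $I$ nearest to $v$.
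\end{lemma}
\begin{proof}
If $N=3$, take $I=\mathbb R$. Otherwise let $c_1\le\dots\le c_{N-3}$ be the labels of the other balls, and put $c_i=-\infty$ for $i<1$ and $c_i=+\infty$ for $i>N-3$. After three balls labeled $v$ are added to these, the $j$-th smallest label is $c_{j-3}$ if $v\le c_{j-3}$, is $c_j$ if $v\ge c_j$, and is $v$ otherwise. That is, it is the point of $[c_{j-3},c_j]$ nearest to $v$.

Toss $N-1$ fair coins. Let $J-1$ be the number of heads, and let $K-1$ be the number of heads among the first $N-4$ tosses. Set $I=[c_{J-3},c_J]\cap\mathbb R$. By Theorem \ref{thm:winner}, we may take $W_v$ to be the point of $I$ nearest to $v$, and $W_\emptyset=c_K$. Since $J-3\le K\le J$, we have $W_\emptyset\in I$.\qed
\end{proof}

As in \cite{GL12}, concavity is used to compare the utilities with linear ones. Here a single tangent line does this.

\begin{lemma}\label{lem:prefer}
\emph{(a)} Each outer member weakly prefers a win for $y$ to a win for the other outer member.

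\emph{(b)} If their utilities are concave, at least one outer member weakly prefers a win for $y$ to removal. This holds for $x$ if $\E[W_y]\le\E[W_\emptyset]$, and for $z$ if $\E[W_y]\ge\E[W_\emptyset]$.
\end{lemma}
\begin{proof}
Use the coupling of Lemma \ref{lem:interval}.

(a) We have $W_x\le W_y\le W_z$, and $|t-x|=|t-W_x|+|W_x-x|$ for all $t\in I$. So $W_y$ is at least as close to $x$ as $W_z$ is. The claim for $z$ is symmetric.

(b) For $v\in\{x,z\}$, let $s_v$ be the right derivative of the concave function $u_v$ at $y$. Since $x<y<z$, we have $s_x\le0\le s_z$. The function $t\mapsto u_v(t)-s_vt$ is concave and attains its maximum over $\mathbb R$ at $y$. Its maximum over $I$ is therefore attained at the point of $I$ nearest to $y$, which is $W_y$. As $W_\emptyset\in I$,
\[
u_v(W_y)-u_v(W_\emptyset)\ \ge\ s_v\,(W_y-W_\emptyset).
\]
Take expectations. The right side becomes nonnegative for $v=x$ if $\E[W_y]\le\E[W_\emptyset]$, and for $v=z$ if $\E[W_y]\ge\E[W_\emptyset]$.\qed
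\end{proof}

Part (b) also shows that the median can choose her vote from the positions of the balls alone, without knowing the other members' utility functions.

\begin{example}
Goel and Lee consider one ball at each of $0,5,6,7$, with the triad $0,5,7$. Here $I$ is $(-\infty,6]$, $\mathbb R$ or $[6,\infty)$, with probabilities $\frac18$, $\frac34$ and $\frac18$. So $\E[W_5]=\frac{41}{8}<6=W_\emptyset$, and participant $5$ should vote for $0$, although she is closer to $7$. This agrees with the vote found in \cite{GL12}.
\end{example}

\section{Future Directions}\label{sec:future}

\paragraph{The leading constant}
We did not optimize the constants in Theorem \ref{thm:time}. For $k=1$, does $\E[T]/(n\ln n)$ converge, and if so, to what?

\paragraph{Other spaces}
On a line, the slopes $s_x$ and $s_z$ have opposite signs, so one outer member always loses (weakly) from a removal. In the plane the corresponding gradients need not be opposite, and the coloring argument also fails. It would be interesting to know which spaces admit a version of Lemma \ref{lem:interval} with a random convex set in place of the interval.

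\end{document}
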